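\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{{\rm K}}
\def\tmf{{\rm tmf}}
\def\TMF{{\rm TMF}}
\def\MF{{\rm MF}}
\def\SO{{\rm SO}}
\def\Spin{{\rm Spin}}
\def\String{{\rm String}}
\def\MSpin{{\rm MSpin}}
\def\MString{{\rm MString}}
\def\LK{L_{K(1)}}
\def\tr{{\rm tr}}
\def\Hom{{\rm Hom}}
\def\cQ{\mathcal{Q}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\fm{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\qq{\llbracket q\rrbracket}

\begin{document}

\title[Topological modular forms and seven-dimensional cobordism]{Topological modular forms and the\\ seven-dimensional cobordism category}
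\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Witten genus is a rational equivalence from the classifying spectrum of the seven-dimensional string cobordism category, suitably shifted, to the spectrum $\tmf$ of topological modular forms. At the prime~$2$, the $K(1)$-localization of $\tmf$ is the fiber of the localized forgetful map from the spin to the oriented seven-dimensional cobordism spectrum. Together these construct the $E(1)$-localization of $\tmf$ at~$2$ from manifolds alone, with no input from elliptic curves or modular forms. In this model the topological $q$-expansion is the families index of Witten's Dirac operator. The arithmetic behind it is a basis theorem: the products of three Taylor coefficients of the Jacobi theta function form an orthonormal basis of Katz's ring of $2$-adic modular functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
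\tableofcontents

\section{Introduction}

K-theory can be built from vector bundles, and its spin orientation is then the index of the Dirac operator. A long-standing problem is to give a comparable geometric construction of topological modular forms and of the string orientation $\sigma\colon \MString\to\tmf$ of Ando, Hopkins, Rezk and Strickland~\cite{AHS,AHR}. Index theory reaches $\tmf$ through the square underlying Laures' topological $q$-expansion principle~\cite{Laures1},
\begin{equation}\label{eq:square}
\begin{CD}
\tmf @>>> \K_{\rm Tate}\\
@VVV @VVV\\
{\rm H}_\MF @>>> {\rm H}_\C\qq[q^{-1}].
\end{CD}
\end{equation}
Berwick-Evans~\cite{BE1} gave field-theoretic cocycles for the three corners other than $\tmf$, and for their homotopy pullback $\K_\MF$. This pullback is much too large to be $\tmf$, since its odd homotopy groups are uncountable. On the other hand it is $E(1)$-local at each prime. So the most that~\eqref{eq:square} can see of $\tmf$ is the localization $L_1\tmf$, which is glued from the rationalization and the $K(1)$-localization.

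In this paper we construct $L_1\tmf$ geometrically at the prime~$2$. The cocycles are families of string manifolds, and the new point is to fix the dimension of the fibers. String bordism in all dimensions is far larger than~$\tmf$, because the Witten genus forgets almost all Pontryagin numbers. For fibers of dimension exactly seven, it forgets none of them and still reaches every modular form.

\subsection{Results I: Seven-dimensional cobordism and $\tmf$}

Let $G$ be one of $\SO$, $\Spin$, $\String$, and let $\xi$ be the universal bundle over $BG(7)$. Throughout, $m$ is a fixed \emph{odd} integer, and
$$
T_G:=BG(7)^{m(\xi-7)}
$$
is the Thom spectrum of the virtual bundle $m(\xi-7)$ of rank zero. There are two main cases. For $m=-1$ we get the shifted Madsen--Tillmann spectrum $\Sigma^7MTG(7)$. By~\cite{GMTW}, $\Omega^{\infty-1}MTG(7)$ is the classifying space of the category of seven-dimensional $G$-cobordisms. For $m=1$ we get the bordism spectrum of $G$-immersions of codimension seven. The classifying map of $m(\xi-7)$ and the string orientation give a map $T_\String\to\MString\to\tmf$, again denoted~$\sigma$.

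\begin{thm}\label{thm:rational}
The map $\sigma\colon T_\String\to\tmf$ is a rational equivalence. In particular,
$$
\Sigma^7MT\String(7)\otimes\Q\simeq\tmf\otimes\Q .
$$
\end{thm}

Comparing Betti numbers shows that seven is the only dimension for which this holds.

Now localize at~$2$. The map $T_\String\to T_\Spin$ is a $K(1)$-equivalence, so $\sigma$ is defined on $\LK T_\Spin$. Let $\phi\colon T_\Spin\to T_\SO$ forget the spin structure. The fiber of $B\Spin(7)\to B\SO(7)$ is $B\Z/2$, so $K(1)$-locally there is also a transfer $\tr$ in the opposite direction (see~\S\ref{app:transfer}).

\begin{thm}\label{thm:K1}
At the prime $2$, the map
$$
(\sigma,\phi)\colon \LK T_\Spin\longrightarrow \LK\tmf\times\LK T_\SO
$$
is an equivalence. In particular, $\sigma$ identifies $\LK\tmf$ with the $K(1)$-localization of the fiber of~$\phi$. Moreover,
$$
\LK T_\SO\xrightarrow{\ \tr\ }\LK T_\Spin\xrightarrow{\ \sigma\ }\LK\tmf
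$$
is a split cofiber sequence.
\end{thm}

Write $M_1Y$ for the fiber of $L_1Y\to Y\otimes\Q$. It depends only on $\LK Y$. Define $\mathfrak{t}$ to be the cofiber of the composite
\begin{equation}\label{eq:model}
M_1T_\SO\xrightarrow{\ \tr\ }M_1T_\Spin\simeq M_1T_\String\longrightarrow L_1T_\String .
\end{equation}
Neither elliptic curves nor modular forms enter this definition.

\begin{thm}\label{thm:L1}
At the prime $2$, the string orientation induces an equivalence $\mathfrak{t}\simeq L_1\tmf$.
\end{thm}

As a consequence, $\mathfrak{t}$ determines the whole $2$-primary Adams--Novikov $E_2$-term of~$\tmf$; see Corollary~\ref{cor:MU}.

\begin{rmk}
These results fall short of a geometric construction of $\tmf$ itself. We do not construct the $K(2)$-localization, and we prove nothing about odd torsion. The prime~$2$ is essential to the method, even for Theorem~\ref{thm:rational}; see Example~\ref{ex:13}.
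\end{rmk}

\subsection{Results II: A basis for the divided congruences}

Let $\cQ=\Q[G_2,G_4,G_6]\subset\Q\qq$ be the ring of finite sums of quasimodular forms of level one, and put
$$
\cD:=\cQ\cap\Z_{(2)}\qq .
$$
The ring $\cD$ records all congruences modulo powers of~$2$ between quasimodular forms of different weights. Let $V\subset\Z_2\qq$ be Katz's ring of generalized $2$-adic modular functions, which is the completed K-homology of~$\tmf$ (see~\S\ref{app:Katz}). Define
\begin{equation}\label{eq:W}
W(x):=\prod_{n\ge1}\Big(1-\frac{x\,q^n}{(1-q^n)^2}\Big)=\sum_{k\ge0}w_kx^k .
\end{equation}
Up to sign, the $w_k$ are MacMahon's generalized divisor sums, which lie in $\cQ$ by~\cite{AndrewsRose}. Let $\varpi_1,\varpi_2,\varpi_3$ be the elementary symmetric functions of $x_1,x_2,x_3$, and define $b_\alpha\in\cD$ by
\begin{equation}\label{eq:b}
\big(W(x_1)W(x_2)W(x_3)\big)^m=\sum_{\alpha\in\mathbb{N}^3}b_\alpha\,\varpi^\alpha .
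\end{equation}

\begin{thm}\label{thm:basis}
For every odd $m$, the $b_\alpha$ form a $\Z_{(2)}$-basis of $\cD$ and an orthonormal basis of~$V$. The same holds for the products $w_aw_bw_c$ with $a\ge b\ge c\ge0$.
\end{thm}

Here \emph{orthonormal} means that every element of $V$ is uniquely a sum $\sum\lambda_\alpha b_\alpha$ with $\lambda_\alpha\in\Z_2$ tending to zero. The rational part of the theorem already has the following consequence for manifold bundles.

\begin{cor}\label{cor:families}
Let $\pi\colon X\to M$ be a smooth bundle of closed oriented manifolds of dimension at most~$7$.
\begin{enumerate}
\item The fiberwise Witten genus of $\pi$ determines the class $\pi_!\,c(T(X/M))\in H^*(M;\Q)$ for every polynomial $c$ in the Pontryagin classes.
\item If $M$ is closed and stably parallelizable, then the Witten genus of $X$ vanishes if and only if all Pontryagin numbers of $X$ vanish.
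\end{enumerate}
Conversely, every rational quasimodular form of weight at least $4$ has a nonzero integer multiple that is the Witten genus of a manifold $X$ as in {\rm(2)}, with fiber a connected sum of copies of $S^3\times S^3$.
\end{cor}

\subsection{Motivation from physics}

This subsection is heuristic and is not used in the proofs. There are two basic sources of families of two-dimensional supersymmetric field theories. A bundle of string manifolds should give a family of sigma models, and this corresponds to $m=-1$. A string vector bundle with a section should give a family of free chiral fermions, with supersymmetry broken away from the zeros of the section, and this corresponds to $m=1$. In either case the Hamiltonian index is computed by~\eqref{eq:b}, and the Lagrangian partition function is its Chern character.

Theorem~\ref{thm:rational} then says that seven-dimensional targets, or seven fermions, rationally give each stable class exactly once. Theorem~\ref{thm:K1} identifies the only redundancy seen by $2$-adic K-theory: summing over all spin structures on the target produces a family with trivial invariant.

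\subsection{Relation to the Stolz--Teichner program and other work}

Stolz and Teichner~\cite{ST} conjecture that $\TMF$ classifies extended supersymmetric field theories. Berwick-Evans has developed the complexified part of this picture~\cite{BE2} and the part seen by $q$-expansion~\cite{BE1,BE3}, which contains the invariants of Bunke and Naumann~\cite{BN}. We do not construct field theories. Our theorems single out families of sigma model targets that account exactly for $\tmf$ in heights zero and one at the prime~$2$.

The closest earlier results are those of Hopkins~\cite{Hopkins} and Laures~\cite{Laures2}. They present $\LK\tmf$ by attaching $E_\infty$-cells to the sphere and to $\MString$, with attaching maps determined by $q$-expansions of modular forms. Our model has no evident multiplication, but it needs no such input. In that respect it resembles Snaith's construction of K-theory from $\mathbb{CP}^\infty$~\cite{Snaith}. Some localization is to be expected: Mahowald~\cite{Mahowald} and Chatham~\cite{Chatham} show that ${\rm ko}$ and $\tmf$ are not Thom spectra of loop maps.

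MacMahon's series have been studied in~\cite{AndrewsRose,AOS} among other places. Our proof of Theorem~\ref{thm:basis} uses Kneser's neighboring lattices~\cite{Kneser} at the primes $3$ and~$5$. The choice of these two primes is taken from Nicolas and Serre~\cite{NS}, who showed that $T_3$ and $T_5$ generate the Hecke algebra of modular forms modulo~$2$. We do not use their theorem.

\subsection{Terminology}

A quasimodular form of weight $2k$ is said to have \emph{degree}~$k$. We write $\cQ_k$ for the space of these forms and $\cQ_{\le k}=\bigoplus_{j\le k}\cQ_j$. For a multi-index $\alpha$ we put $|\alpha|=\sum_j j\alpha_j$. Thus $\dim\cQ_k$ is the number of $\alpha\in\mathbb{N}^3$ with $|\alpha|=k$, which is also the number of partitions of $k$ into at most three parts. From here on $\K$ denotes $2$-completed complex K-theory, and $\K^\vee_*Y=\pi_*\LK(\K\wedge Y)$. The results we quote are collected in Appendix~\ref{app}.

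\subsection{Outline}

In~\S\ref{sec:sigma} we use the differential equation of the Weierstrass function to prove a graded version of Theorem~\ref{thm:basis}, and deduce Theorem~\ref{thm:rational}. In~\S\ref{sec:squares} we pass from the graded version to $q$-expansions. These two sections are mostly elementary. Section~\ref{sec:top} proves Theorems~\ref{thm:K1} and~\ref{thm:L1}. In~\S\ref{sec:families} we describe the resulting cocycles and prove Corollary~\ref{cor:families}.

\section{The sigma function and the rational equivalence}\label{sec:sigma}

The main point of this section is that, modulo~$2$, the Witten class depends only on the first three Pontryagin classes.

\subsection{The ring of Taylor coefficients}

Put $x=e^z-2+e^{-z}$. The sigma function in Witten's normalization is
\begin{equation}\label{eq:S}
S(z):=2\sinh(z/2)\,W(x)=z\exp\Big(-\sum_{k\ge1}\frac{2G_{2k}}{(2k)!}z^{2k}\Big).
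\end{equation}
With $t=z^2$, write
$$
\frac{S(z)}{z}=H(t)=\sum_{k\ge0}h_kt^k=\exp\Big(\sum_{k\ge1}P_k\frac{t^k}{k}\Big),\qquad P_k=-\frac{G_{2k}}{(2k-1)!}.
$$
Both $h_k$ and $P_k$ lie in $\cQ_k$. Since $x=t+O(t^2)$, equation~\eqref{eq:S} gives
\begin{equation}\label{eq:top}
w_k\in h_k+\cQ_{\le k-1}.
\end{equation}
Let $\cL=\bigoplus_k\cL_k$ be the graded subring $\Z_{(2)}[h_1,h_2,\dots]$ of~$\cQ$. By Newton's identities it contains every $P_k$. In particular it contains nonzero multiples of $G_2$, $G_4$ and~$G_6$. So $\cL_k$ is a free $\Z_{(2)}$-module of rank $\dim\cQ_k$.

\begin{lem}\label{lem:ODE}
For $k\ge2$ we have $P_k\in 2^{\lceil k/3\rceil-1}\cL$.
\end{lem}

\begin{proof}
The Weierstrass function is
$$
\wp=-(\log S)''-2G_2=z^{-2}+\sum_{k\ge2}c_kz^{2k-2},\qquad c_k=-2(2k-1)P_k .
$$
It satisfies $(\wp')^2=4\wp^3-20c_2\wp-28c_3$. In terms of $f(t)=t\wp=1+\sum_{k\ge2}c_kt^k$, this reads
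$$
(tf'-f)^2=f^3-5c_2t^2f-7c_3t^3 .
$$
For $k\ge4$, the coefficient of $t^k$ gives
$$
(2k+1)c_k=\sum_{i+j=k}\big((i-1)(j-1)-3\big)c_ic_j-\sum_{i+j+l=k}c_ic_jc_l+5c_2c_{k-2},
$$
where all indices are at least~$2$. Since $2k+1$ is odd, induction shows that $c_k$ is a $\Z_{(2)}$-combination of monomials $c_2^ac_3^b$ with $2a+3b=k$. Such a monomial has $a+b\ge\lceil k/3\rceil$, and $c_2,c_3\in2\cL$. Hence $c_k\in2^{\lceil k/3\rceil}\cL$, which proves the claim.
\end{proof}

\subsection{Three Pontryagin classes suffice}

Let $p_j$ and $s_j$ be the elementary symmetric functions and the power sums in variables $t_1,t_2,\dots$. Consider
$$
E:=\prod_{i\ge1}H(t_i)^m\in\cL\llbracket p_1,p_2,\dots\rrbracket .
$$
Let $E'$ be the result of setting $p_j=0$ for all $j\ge4$, and write
$$
E'=\big(H(t_1)H(t_2)H(t_3)\big)^m=\sum_{\alpha\in\mathbb{N}^3}a_\alpha\,p^\alpha,\qquad a_\alpha\in\cL_{|\alpha|}.
$$

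\begin{prop}\label{prop:graded}
For every odd $m$, the $a_\alpha$ with $|\alpha|=k$ form a $\Z_{(2)}$-basis of~$\cL_k$.
\end{prop}

\begin{proof}
As $m$ is odd, the binomial coefficients $\binom{1/m}{j}$ lie in $\Z_{(2)}$. So the coefficients of $H^m$ generate the same ring $\cL$ as those of~$H$. When $E$ is expanded in monomial symmetric functions, its coefficients are the monomials in the coefficients of~$H^m$. The monomials in the $p_j$ are another integral basis of the symmetric functions. Therefore the coefficients of $E$ as a series in the $p_j$ span~$\cL$.

We claim that $E\equiv E'$ modulo $2\cL$. We have
$$
E=E'\cdot\exp\Big(m\sum_{k\ge4}P_kr_k\Big),
$$
where $r_k$ is the sum of those terms of $s_k/k\in\Q[p_1,p_2,\dots]$ that involve some $p_j$ with $j\ge4$. Take such a term, and let $a\ge1$ be the exponent of $p_j$ in it. Then $k\ge4a$. Differentiating
$$
\sum_{k\ge1}(-1)^{k-1}\frac{s_k}{k}=\log(1+p_1+p_2+\cdots)
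$$
with respect to $p_j$ gives a series with integer coefficients, so the coefficient of our term lies in $\frac1a\Z$. On the other hand,
$$
\lceil k/3\rceil-1\ \ge\ \lceil 4a/3\rceil-1\ \ge\ a\ \ge\ v_2(a)+1 .
$$
By Lemma~\ref{lem:ODE}, all coefficients of $P_kr_k$ lie in $2\cL$. Since $2^n/n!\in2\Z_{(2)}$ for $n\ge1$, the exponential has coefficients in $\cL$ and is congruent to $1$ modulo~$2\cL$. This proves the claim.

It follows that the $a_\alpha$ with $|\alpha|=k$ span $\cL_k/2\cL_k$. By Nakayama's lemma they span~$\cL_k$. Their number is the rank of $\cL_k$, so they form a basis.
\end{proof}

\begin{ex}\label{ex:13}
Let $E_4=240G_4$. The coefficients of $p_2^2$ and $p_4$ in $E$ are
$$
(7m^2-6m)\,\frac{E_4^2}{29030400}\qquad\text{and}\qquad 12m\,\frac{E_4^2}{29030400}.
$$
For $m=-1$ the numerators are $13$ and $-12$. So at the prime $13$, string bundles of rank seven give a smaller lattice of coefficients than stable ones do.
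\end{ex}

\subsection{The proof of Theorem~\ref{thm:rational}}

\begin{proof}
The space $B\String(7)$ is the fiber of $p_1/2\colon B\Spin(7)\to K(\Z,4)$, so its rational cohomology is $\Q[p_2,p_3]$. By the Thom isomorphism, $\pi_*T_\String\otimes\Q$ is the graded dual of this ring. By~\S\ref{app:orient}, $\sigma$ sends the basis element dual to $p_2^bp_3^c$ to the modular form $a_{(0,b,c)}$. These forms are linearly independent by Proposition~\ref{prop:graded}, so $\sigma$ is rationally injective. The target $\pi_*\tmf\otimes\Q=\Q[G_4,G_6]$ is also polynomial on classes of dimensions $8$ and~$12$. Hence $\sigma$ is rationally bijective.
\end{proof}

\section{Sums of three squares and $q$-expansions}\label{sec:squares}

Proposition~\ref{prop:graded} concerns one weight at a time. To control congruences between different weights we need the following statement, whose proof takes up most of this section.

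\begin{prop}\label{prop:indep}
The series $w_aw_bw_c$ with $a\ge b\ge c\ge0$ are linearly independent in $\F_2\qq$.
\end{prop}

The coefficients of these products are sums over the integer points on spheres in $\mathbb{R}^3$. We regard such sums as $2$-adic measures and show that they span a dense subspace of the symmetric measures.

\subsection{Shell measures}

Put $\psi=\prod_{j\ge1}(1-q^j)^3$, a unit of $\Z\qq$. Jacobi's triple product identity says that
\begin{equation}\label{eq:Jacobi}
\psi\cdot S(z)=\sum_{n\in1+4\Z}2\sinh(nz/2)\,q^{(n^2-1)/8}.
\end{equation}
Let $\Omega=(1+4\Z_2)^3$, and let $\Lambda=\Z^3$ with the standard inner product. Let $C$ be the space of locally constant functions $\Omega\to\F_2$. Its dual $R$ is the space of $\F_2$-valued measures on~$\Omega$, with the profinite topology. For a lattice $\Lambda'\subset\Q^3$ and $N\in\Q$, define
$$
\mu_N(\Lambda'):=\sum_{n\in\Lambda'\cap\Omega,\ |n|^2=N}\delta_n\ \in R .
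$$
Let $\cM\subset R$ be the closed span of the measures $\mu_N(\Lambda)$. These are invariant under permutations of the coordinates, so $\cM\subset R^{\Sigma_3}$. With $\one=(1,1,1)$ we have $\delta_\one=\mu_3(\Lambda)\in\cM$.

\begin{lem}\label{lem:scale}
For $r\in1+4\Z_{(2)}$, pushforward along $n\mapsto rn$ preserves~$\cM$.
\end{lem}

\begin{proof}
It suffices to show that the annihilator $\cM^\perp\subset C$ is preserved by $f(n)\mapsto f(rn)$.

Any $f\in C$ is the reduction of a polynomial $F\in\Q[n_1,n_2,n_3]$ that is odd in each variable and $\Z_2$-valued on~$\Omega$. Indeed, lift $f$ to a locally constant $\Z_2$-valued function, and extend it to $(\Z_2^\times)^3$ so that it is odd in each variable. By Mahler's theorem, some rational polynomial agrees with this function modulo~$16$. Let $F$ be the part of that polynomial which is odd in each variable. Put
$$
\Theta(F):=\psi^{-3}\sum_{n\in\Lambda\cap\Omega}F(n)\,q^{(|n|^2-3)/8}.
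$$
Then $f\in\cM^\perp$ if and only if $\Theta(F)\in2\Z_2\qq$.

By~\eqref{eq:Jacobi}, $\Theta(n_1^{2a+1}n_2^{2b+1}n_3^{2c+1})$ is a rational multiple of $h_ah_bh_c$, which has weight $2(a+b+c)$. So $\Theta(F)\in\cQ$, and $\Theta(F(r\,\cdot))=r^3\langle r\rangle\Theta(F)$, where $\langle r\rangle$ multiplies forms of weight $k$ by~$r^k$. The operator $\langle r\rangle$ preserves $\cD$ by~\S\ref{app:Katz}, and hence it preserves $2\cD$. This proves the lemma.
\end{proof}

\subsection{Neighbors at $3$ and $5$}

Let $\ell$ be an odd prime. An \emph{$\ell$-neighbor} of $\Lambda$ is an integral lattice $\Lambda'$ such that $\Lambda\cap\Lambda'$ has index $\ell$ in both. Such a lattice contains a vector $v/\ell$ with $v\in\Lambda\setminus\ell\Lambda$. Integrality then forces $\ell^2$ to divide $|v|^2$, and
$$
\Lambda\cap\Lambda'=\{n\in\Lambda: n\cdot v\equiv0\bmod\ell\},\qquad \Lambda'=(\Lambda\cap\Lambda')+\Z\,v/\ell .
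$$
Conversely, these formulas define a neighbor for every $v\in\Lambda\setminus\ell\Lambda$ with $|v|^2$ divisible by $\ell^2$. The neighbor depends only on the line spanned by $v$ in $\Lambda/\ell\Lambda$, and every isotropic line arises. Thus the $\ell$-neighbors correspond to the $\ell+1$ isotropic lines in~$\F_\ell^3$.

\begin{lem}\label{lem:neighbors}
For every integer $N$, the sum $\sum_{\Lambda'}\mu_N(\Lambda')$ over all $\ell$-neighbors lies in~$\cM$.
\end{lem}

\begin{proof}
Let $n\in\ell^{-1}\Lambda$ have $|n|^2=N$. If $n\notin\Lambda$, then $n$ lies in exactly one neighbor. If $n\in\ell\Lambda$, then it lies in all of them. If $n\in\Lambda\setminus\ell\Lambda$, then the number of neighbors containing it is the number of isotropic lines orthogonal to $n$ modulo~$\ell$. By Witt's theorem this number depends only on~$N$. Hence the sum is a linear combination of $\mu_N(\ell^{-1}\Lambda)$, $\mu_N(\Lambda)$ and $\mu_N(\ell\Lambda)$.

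Choose $r=\pm\ell^{\pm1}$ in $1+4\Z_{(2)}$. Then $\mu_N(r\Lambda)$ is the pushforward of $\mu_{N/r^2}(\Lambda)$ along $n\mapsto rn$, so it lies in $\cM$ by Lemma~\ref{lem:scale}.
\end{proof}

For $\ell=3$ and $\ell=5$ we write the neighbors as $g\Lambda$ for explicit orthogonal matrices~$g$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis. Let $\Gamma_3$ consist of the four matrices
$$
g_v=-I+\tfrac23\,vv^{T},\qquad v\in\{\one,\ \one-2\epsilon_1,\ \one-2\epsilon_2,\ \one-2\epsilon_3\}.
$$
The lattice $g_v\Lambda$ is the $3$-neighbor attached to the line of~$v$, and these are the four isotropic lines modulo~$3$. Let $\Gamma_5$ consist of the two matrices
$$
g_\pm=\begin{pmatrix}1&0&0\\0&-3/5&\pm4/5\\0&\mp4/5&-3/5\end{pmatrix}
$$
and their conjugates under cyclic permutations of the coordinates. The lattice $g_\pm\Lambda$ is the $5$-neighbor attached to the line of $(0,2,\pm1)$, so $\Gamma_5$ gives all six $5$-neighbors.

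For $g\in\Gamma_3\cup\Gamma_5$ put $c(g)=(g\one-\one)/4$. Direct calculation gives
\begin{equation}\label{eq:c}
\begin{aligned}
c(g_\one)&=0, & c(g_{\one-2\epsilon_i})&=-\tfrac13(\one+\epsilon_i),\\
c(g_+)&=-\tfrac15(0,1,3),\qquad & c(g_-)&=-\tfrac15(0,3,1).
\end{aligned}
\end{equation}
These vectors lie in $\Z_2^3$, so each $g$ maps $\Omega$ bijectively to itself, and $g_*\mu_N(\Lambda)=\mu_N(g\Lambda)$. Define continuous operators on $R$ by
$$
D_1:=(5I)_*-1,\qquad D_2:=\sum_{g\in\Gamma_3}g_*,\qquad D_3:=\sum_{g\in\Gamma_5}g_* .
$$
By Lemmas~\ref{lem:scale} and~\ref{lem:neighbors}, all three preserve~$\cM$.

\subsection{Leading terms}

Identify $\Omega$ with $\Z_2^3$ by $n=\one+4j$, and write $[j]$ for the Dirac measure at~$j$. Under convolution,
$$
R=\F_2\llbracket u_1,u_2,u_3\rrbracket,\qquad u_i=[\epsilon_i]-1,
$$
with unit $[0]=\delta_\one$. Let $\fm$ be the maximal ideal, and let $e_1,e_2,e_3$ be the elementary symmetric functions of the~$u_i$. We write $O(d)$ for an operator that maps $\fm^k$ into $\fm^{k+d}$ for all~$k$.

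\begin{lem}\label{lem:symbols}
As operators on $R$,
$$
D_1=e_1+O(2),\qquad D_2=(e_2+e_1^2)+O(3),\qquad D_3=(e_3+e_1e_2)+O(4).
$$
\end{lem}

\begin{proof}
A matrix $g\in{\rm GL}_3(\Z_2)$ preserving $\Omega$ acts in the coordinate $j$ by $j\mapsto gj+c(g)$. Hence
$$
g_*=[c(g)]\cdot g_\#,
$$
where $g_\#$ is the ring automorphism $[j]\mapsto[gj]$. In characteristic $2$ we have $[2^sj]\in1+\fm^{2^s}$. This has two consequences. First, $[c]$ modulo $\fm^4$ depends only on $c$ modulo~$4$. Second, if $g\equiv g'$ modulo $2^s$, then $g_\#u_i\equiv g'_\#u_i$ modulo $\fm^{2^s}$, and so
\begin{equation}\label{eq:close}
g_\#-g'_\#=O(2^s-1).
\end{equation}

For $g=5I$ we have $c(g)=\one$ and $g_\#=1+O(3)$. Since $[\one]=1+e_1+e_2+e_3$, this gives the first formula.

The four matrices in $\Gamma_3$ are congruent to each other modulo~$4$ and to $I$ modulo~$2$. By~\eqref{eq:close},
$$
D_2=\Big(\sum_{g\in\Gamma_3}[c(g)]\Big)\big(1+O(1)\big)+O(3).
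$$
Since $-1/3\equiv1$ modulo~$4$, equation~\eqref{eq:c} shows that modulo $\fm^3$ the sum is
$$
1+[\one]\big([\epsilon_1]+[\epsilon_2]+[\epsilon_3]\big)\equiv1+(1+e_1+e_2)(1+e_1)\equiv e_2+e_1^2 .
$$
This gives the second formula.

The matrices in $\Gamma_5$ are congruent to $I$ modulo~$4$, so $g_\#-1=O(3)$ and
$$
D_3=\sum_{g\in\Gamma_5}[c(g)]+\sum_{g\in\Gamma_5}(g_\#-1)+O(4).
$$
As $g_+\equiv g_-$ modulo~$8$, the terms of the second sum cancel in pairs up to $O(7)$. By~\eqref{eq:c}, the six vectors $c(g)$ are congruent modulo $4$ to the six permutations of $(0,1,3)$. So modulo $\fm^4$ the first sum is
$$
\sum_{i\ne j}(1+u_i)(1+u_j+u_j^2+u_j^3)\equiv\sum_{i\ne j}u_iu_j^2=e_3+e_1e_2,
$$
because every other monomial of degree at most $3$ occurs an even number of times. This gives the third formula.
\end{proof}

\begin{cor}\label{cor:dense}
We have $\cM=R^{\Sigma_3}$.
\end{cor}

\begin{proof}
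The measure $D_1^aD_2^bD_3^c\,\delta_\one$ lies in $\cM$ and has leading form $e_1^a(e_2+e_1^2)^b(e_3+e_1e_2)^c$. These forms are a basis of $\F_2[e_1,e_2,e_3]$, the associated graded ring of~$R^{\Sigma_3}$. As $\cM$ is closed, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Define polynomials $f_k(n)$ by
$$
\frac{\sinh(nz/2)}{\sinh(z/2)}=\sum_{k\ge0}f_k(n)x^k .
$$
For $n=\pm(2j+1)$ the left side is $\pm(e^{-jz}+\dots+e^{jz})$, which up to sign is a monic integer polynomial of degree $j$ in~$x$. So the $f_k$ are $\Z_2$-valued on $1+4\Z_2$, and their reductions modulo~$2$ are linearly independent. By~\eqref{eq:S} and~\eqref{eq:Jacobi},
$$
\psi\cdot w_k=\sum_{n\in1+4\Z}f_k(n)\,q^{(n^2-1)/8}.
$$

Suppose that $\sum_{a\ge b\ge c}\lambda_{abc}w_aw_bw_c=0$ in $\F_2\qq$. Multiplying by $\psi^3$ shows that the function $f=\sum\lambda_{abc}\,f_a\otimes f_b\otimes f_c\in C$ is annihilated by~$\cM$. Choose measures $\nu_k$ on $1+4\Z_2$ dual to the finitely many $f_k$ that occur. The sum of the distinct permutations of $\nu_a\otimes\nu_b\otimes\nu_c$ lies in $\cM$ by Corollary~\ref{cor:dense}, and its value on $f$ is $\lambda_{abc}$. Hence $\lambda_{abc}=0$.
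\end{proof}

\subsection{The proof of Theorem~\ref{thm:basis}}

\begin{proof}
The products $w_aw_bw_c$ with $a\ge b\ge c$ and $a+b+c\le k$ lie in $\cD\cap\cQ_{\le k}$. Their number is $\dim\cQ_{\le k}$, and they are independent modulo~$2$ by Proposition~\ref{prop:indep}. So they form a $\Q$-basis of $\cQ_{\le k}$, and a rational combination of them is $2$-integral only if its coefficients are. Therefore they form a $\Z_{(2)}$-basis of $\cD\cap\cQ_{\le k}$.

By~\eqref{eq:top}, the image of $\cD\cap\cQ_{\le k}$ under projection to $\cQ_k$ is spanned by the $h_ah_bh_c$ with $a+b+c=k$. These are the coefficients of $H(t_1)H(t_2)H(t_3)$ in the monomial symmetric functions. By Proposition~\ref{prop:graded} with $m=1$, the image is therefore $\cL_k$.

Now let $m$ be any odd integer. The series $b_\alpha$ is the same homogeneous integer polynomial in the $w_j$ as $a_\alpha$ is in the~$h_j$. So $b_\alpha$ lies in $\cD\cap\cQ_{\le|\alpha|}$ and has top component~$a_\alpha$. By Proposition~\ref{prop:graded} and induction on~$k$, the $b_\alpha$ form a basis of~$\cD$.

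It remains to identify the $2$-adic completion $\widehat{\cD}$ with~$V$. By~\S\ref{app:Katz} we have $\cD=\cQ\cap V$, so $\widehat{\cD}\to V$ is injective modulo~$2$, and hence injective. Surjectivity is a form of Katz's density theorem~\cite{Katz}, and we include the short proof.

The Tate curve is $Y^2+XY=X^3+a_4(q)X+a_6(q)$, with $a_4(q),a_6(q)\in\cQ\cap\Z\qq$. It is parametrized by $X=\wp-\frac1{12}$ and $Y=\frac12(\wp'-X)$. As Laurent series in $e^z-1$, these have coefficients in $\Z\qq$ by Tate's formulas, and in $\cQ$ by the expansion of~$\wp$. The parameter $-X/Y$ begins with $\pm(e^z-1)$. So the Tate curve and the canonical trivialization of its formal group are defined over~$\cD$. Over $\widehat{\cD}$ the invariant $1-48a_4(q)$ is a unit, so all fibers are smooth or nodal. This trivialized curve is classified by a ring map $V\to\widehat{\cD}$. The composite $V\to\widehat{\cD}\to V$ preserves $q$-expansions, so it is the identity. Thus $\widehat{\cD}=V$, and any basis of $\cD$ is an orthonormal basis of~$V$.
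\end{proof}

\section{Thom spectra at the prime $2$}\label{sec:top}

In this section all spectra are $2$-local. The representation ring of $\Spin(7)$ has two halves, distinguished by the action of the center. We show that one half accounts for the K-theory of $T_\SO$ and the other for the K-theory of~$\tmf$.

\subsection{From string to spin}

The maps $B\String(7)\to B\Spin(7)$ and $B\String\to B\Spin$ have fiber $K(\Z,3)$, which has the $K(1)$-homology of a point~\cite{RW}. Writing Thom spectra as colimits over the base, we see that $T_\String\to T_\Spin$ and $\MString\to\MSpin$ are $K(1)$-equivalences. So $\sigma$ gives a ring map $\LK\MSpin\to\LK\tmf$, and hence a map $\sigma\colon\LK T_\Spin\to\LK\tmf$.

Let $y_i^{\pm1}$ be the nontrivial weights of $\xi\otimes\C$, and put $x_i=y_i-2+y_i^{-1}$. Then $R(\SO(7))=\Z[\varpi_1,\varpi_2,\varpi_3]$. Put
$$
A:=\K^0(B\SO(7))=\Z_2\llbracket\varpi_1,\varpi_2,\varpi_3\rrbracket .
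$$
Let $U\in\K^0(T_\Spin)$ be the Atiyah--Bott--Shapiro Thom class. By~\S\ref{app:orient} and~\eqref{eq:b}, the composite of $\sigma$ with $\LK\tmf\to\K\qq$ is the class
\begin{equation}\label{eq:Wittenclass}
\sum_\alpha b_\alpha\,\varpi^\alpha\,U\ \in\ \K^0(T_\Spin)\qq .
\end{equation}

\subsection{The K-theory of the Thom spectra}

Let $\Delta$ be the spin representation of $\Spin(7)$.

\begin{lem}\label{lem:KT}
The groups $\K^1(T_\Spin)$ and $\K^1(T_\SO)$ vanish, and
$$
\K^0(T_\Spin)=A\cdot U\oplus A\cdot\Delta U .
$$
The map $\phi^*$ is an isomorphism from $\K^0(T_\SO)$ onto $A\cdot\Delta U$.
\end{lem}

\begin{proof}
The bundle $2\xi=\xi\otimes\C$ has a complex Thom class already over $B\SO(7)$. Over $B\Spin(7)$ it agrees with the spin Thom class up to a unit of the polynomial ring $R(\Spin(7))$, that is, up to sign. Since $m$ is odd, we may therefore assume that $m=1$.

We have $R(\Spin(7))=R(\SO(7))\oplus R(\SO(7))\Delta$. The nontrivial central element acts by $+1$ on the first summand and by $-1$ on the second. By the equivariant Thom isomorphism, $\widetilde{K}^*_{\Spin(7)}(S^{\xi+1})$ is concentrated in even degrees, where it is free over $R(\Spin(7))$ on a class~$U$. This class is built from half-spin representations, so the central element acts on it by~$-1$. The center acts trivially on the sphere $S^{\xi+1}$. Hence $\widetilde{K}^*_{\SO(7)}(S^{\xi+1})$ is the summand on which the central element acts by $+1$, namely $R(\SO(7))\cdot\Delta U$.

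By the Atiyah--Segal theorem~\cite{AS}, the groups in the statement are obtained by completing at $2$ and the respective augmentation ideals. The relation $\Delta^2=\prod_i(4+x_i)$ shows that the ideals $(2,\varpi_1,\varpi_2,\varpi_3)$ and $(2,\varpi_1,\varpi_2,\varpi_3,\Delta-8)$ define the same topology on $R(\Spin(7))$. So both completions are given by tensoring with $A$ over $R(\SO(7))$.
\end{proof}

\begin{lem}\label{lem:Ktmf}
The group $\K^1(\tmf)$ vanishes, and $\sigma^*$ is an isomorphism from $\K^0(\tmf)$ onto $A\cdot U$.
\end{lem}

\begin{proof}
By~\S\ref{app:Katz}, $\K_1^\vee\tmf=0$ and $\K^\vee_0\tmf=V$ is the completion of a free module. So $\K^1(\tmf)=0$ and $\K^0(\tmf)=\Hom_{\Z_2}(V,\Z_2)$. We claim that for $\lambda\colon V\to\Z_2$,
\begin{equation}\label{eq:sigmastar}
\sigma^*\lambda=\sum_\alpha\lambda(b_\alpha)\,\varpi^\alpha\,U .
\end{equation}

Let $Y$ be the Thom spectrum of $m(\xi-7)$ over a finite skeleton of the classifying space of a maximal torus of $\Spin(7)$, and let $a\in\K_0(Y)$. By~\eqref{eq:Wittenclass}, the element $\sigma_*a\in V$ has $q$-expansion $\sum_\alpha b_\alpha\langle a,\varpi^\alpha U\rangle$. This sum is finite, since the $\varpi_i$ are nilpotent on a finite skeleton. As $q$-expansion is injective on~$V$, the sum equals $\sigma_*a$. Applying $\lambda$ shows that the two sides of~\eqref{eq:sigmastar} have the same pairing with~$a$. Restriction to the maximal torus is injective on $\K^0(T_\Spin)$, and each $Y$ has only even cells. So these pairings detect classes, and~\eqref{eq:sigmastar} follows.

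By Theorem~\ref{thm:basis}, the map $\lambda\mapsto(\lambda(b_\alpha))_\alpha$ is a bijection from $\Hom_{\Z_2}(V,\Z_2)$ to $\prod_\alpha\Z_2$. Together with~\eqref{eq:sigmastar}, this proves the lemma.
\end{proof}

\subsection{Summing over spin structures}

Put $B=B\Z/2$, and let $[B]\in\pi_0\LK\Sigma^\infty_+B$ and $|B|\in\pi_0\LK S^0$ be as in~\S\ref{app:transfer}.

\begin{lem}\label{lem:transfer}
The composite $\phi\circ\tr$ is an equivalence, and $\sigma\circ\tr$ is null.
\end{lem}

\begin{proof}
The map $\phi\circ\tr$ is the colimit over $B\SO(7)$ of a self-map of a local system of $K(1)$-local spheres. On each fiber this self-map is multiplication by~$|B|$. That element maps to $1\in\pi_0\K$, so it is a unit. This proves the first claim.

The group $B$ acts on $B\Spin(7)$ over $B\SO(7)$ by changing the spin structure. This gives a map $\rho\colon\Sigma^\infty_+B\wedge T_\Spin\to T_\Spin$. The shear map $(b,y)\mapsto(b,by)$ is an automorphism of $B\times B\Spin(7)$ over $B\times B\SO(7)$. It therefore fixes the transfer of this fibration, which is $1\wedge\tr$. Projecting away from $B$ gives
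\begin{equation}\label{eq:invariance}
\rho\circ(1\wedge\tr)=\tr\circ{\rm pr}.
\end{equation}

Changing a spin structure by $b$ is stably the same as adding the zero bundle with spin structure~$b$. Since $\sigma$ is multiplicative, $\sigma\circ\rho$ is the external product $\chi\times\sigma$, where $\chi\colon\Sigma^\infty_+B\to\LK\tmf$ is the restriction of $\sigma$ to the fiber~$B$. So~\eqref{eq:invariance} gives $\chi\times(\sigma\circ\tr)=1\times(\sigma\circ\tr)$. Evaluating on $[B]$, we obtain
\begin{equation}\label{eq:kill}
\big(\langle[B],\chi\rangle-|B|\big)\cdot(\sigma\circ\tr)=0 .
\end{equation}

On $B$ the classes $\varpi_i$ vanish, and $U$ restricts to $\varepsilon^m=\varepsilon$, where $\varepsilon$ is the sign representation. By~\eqref{eq:Wittenclass}, the $q$-expansion of $\chi$ is~$\varepsilon$. The regular representation $1+\varepsilon$ is the transfer of $1$ along the double cover ${\rm pt}\to B$. Transfers compose, so $\langle[B],1+\varepsilon\rangle=1$. Since $\langle[B],1\rangle=1$ in $\pi_0\K$, we get $\langle[B],\varepsilon\rangle=0$.

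The first factor in~\eqref{eq:kill} therefore has $q$-expansion~$-1$. It acts as $-1$ on $\K^\vee_*\tmf$, so it is a unit of $\pi_0\LK\tmf$. Hence $\sigma\circ\tr=0$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:K1} and~\ref{thm:L1}}

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
By Lemmas~\ref{lem:KT} and~\ref{lem:Ktmf}, the map $(\sigma,\phi)$ induces an isomorphism on~$\K^*$. It then induces one on mod~$2$ K-theory, so it is a $K(1)$-equivalence. By Lemma~\ref{lem:transfer}, $(\sigma,\phi)\circ\tr$ is the inclusion of the factor $\LK T_\SO$, up to an automorphism of that factor. This gives the split cofiber sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Apply the natural fiber sequence $M_1Y\to L_1Y\to Y\otimes\Q$ to the map $\sigma\colon T_\String\to\tmf$. By Theorem~\ref{thm:rational}, the fibers of $M_1\sigma$ and $L_1\sigma$ agree. By Theorem~\ref{thm:K1}, the transfer identifies the fiber of $M_1\sigma$ with $M_1T_\SO$. So~\eqref{eq:model} is the fiber of $L_1\sigma$, and its cofiber is $L_1\tmf$.
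\end{proof}

Although $\mathfrak{t}$ is $K(2)$-acyclic, it retains the algebraic information at height two.

\begin{cor}\label{cor:MU}
The even-degree part of ${\rm MU}_*\mathfrak{t}$ is isomorphic to ${\rm MU}_*\tmf_{(2)}$ as an ${\rm MU}_*{\rm MU}$-comodule.
\end{cor}

\begin{proof}
The ring ${\rm MU}_*\tmf_{(2)}$ is a polynomial ring over $\Z_{(2)}$ on even-dimensional generators, one of which is congruent to $v_1$ modulo~$2$~\cite{Mathew}. So $(2,v_1)$ is a regular sequence in it. By the localization theorem~\cite{Ravenel}, the fiber of $\tmf\to L_1\tmf$ has ${\rm MU}$-homology $\Sigma^{-2}{\rm MU}_*\tmf/(2^\infty,v_1^\infty)$. This is torsion, so it maps to zero in ${\rm MU}_*\tmf_{(2)}$. It is concentrated in even degrees, so it contributes only odd-degree classes to ${\rm MU}_*L_1\tmf$. Now apply Theorem~\ref{thm:L1}.
\end{proof}

\section{Cocycles and families of manifolds}\label{sec:families}

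\subsection{A cocycle description}

Take $m=-1$, and let $M$ be a closed manifold. By the Pontryagin--Thom construction, $T_G^n(M)$ is the bordism group of the following data: a closed manifold $X$ of dimension $\dim M-n$, a map $\pi\colon X\to M$, a $G$-bundle $\xi$ of rank seven on~$X$, and a stable isomorphism of virtual bundles
$$
TX-\pi^*TM\cong\xi-7-n .
$$
A bundle of closed seven-dimensional $G$-manifolds gives such a cocycle with $n=-7$, where $\xi$ is the vertical tangent bundle. For a spin or string bundle, the Atiyah--Singer theorem and~\eqref{eq:Wittenclass} identify the $q$-expansion of its class with the families index of Witten's twisted Dirac operators.

Theorem~\ref{thm:rational} says that the string orientation is an isomorphism
$$
T_\String^*(M)\otimes\Q\ \cong\ \tmf^*(M)\otimes\Q .
$$
With finite coefficients, $K(1)$-localization amounts to inverting the Adams self-map of the Moore spectrum~\cite{Bousfield}. So Theorem~\ref{thm:K1} gives, for every $k\ge1$, an isomorphism
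$$
\ker\Big(v_1^{-1}T_\Spin^*(M;\Z/2^k)\xrightarrow{\ \phi\ }v_1^{-1}T_\SO^*(M;\Z/2^k)\Big)\ \cong\ v_1^{-1}\tmf^*(M;\Z/2^k).
$$

\subsection{The proof of Corollary~\ref{cor:families}}

\begin{proof}
Keep $m=-1$. The vertical tangent bundle has rank at most~$7$, so $p_j=0$ for $j\ge4$. The fiberwise Witten genus is therefore
$$
\pi_!\prod_i\frac{z_i}{S(z_i)}=\sum_{\alpha\in\mathbb{N}^3}a_\alpha\,\kappa_\alpha\ \in H^*(M;\cQ),\qquad\kappa_\alpha:=\pi_!\,p^\alpha(T(X/M)).
$$
By Proposition~\ref{prop:graded}, the $a_\alpha$ form a basis of~$\cQ$. So this class determines every $\kappa_\alpha$, which proves~(1).

If $M$ is closed and stably parallelizable, then $TX$ is stably isomorphic to $T(X/M)$. The Pontryagin numbers of $X$ involving some $p_j$ with $j\ge4$ vanish, and the others are the numbers $\int_M\kappa_\alpha$. The Witten genus of $X$ is $\sum a_\alpha\int_M\kappa_\alpha$, so~(2) follows.

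For the converse, fix $k\ge2$. Galatius and Randal-Williams~\cite{GRW} computed the stable rational cohomology of the classifying spaces of diffeomorphisms of $\#^g(S^3\times S^3)$ fixing a disc. It is the polynomial ring on the fiber integrals of the monomials in $e,p_1,p_2$ of dimension greater than~$6$, where $e$ is the Euler class. Since $p_3=e^2$, the classes $\kappa_\alpha$ with $|\alpha|=k$ are linearly independent for large~$g$. Rational homology agrees with rational framed bordism. Hence any prescribed rational values of the $\int_M\kappa_\alpha$ are attained, up to a common nonzero integer factor, by a bundle over a closed stably parallelizable manifold~$M$. The $a_\alpha$ with $|\alpha|=k$ span $\cQ_k$, so the claim follows.
\end{proof}

\appendix

\section{Background}\label{app}

\subsection{Quasimodular forms}

We use the Eisenstein series
$$
G_{2k}=-\frac{B_{2k}}{4k}+\sum_{n\ge1}\sum_{d\mid n}d^{2k-1}q^n .
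$$
The series $G_2,G_4,G_6$ are algebraically independent~\cite{KZ}, so $\cQ$ is graded by weight. For $k\ge2$, the series $G_{2k}$ lies in the ring $\Q[G_4,G_6]$ of modular forms.

\subsection{The string orientation}\label{app:orient}

We have $\pi_*\tmf\otimes\Q=\Q[G_4,G_6]$, with forms of weight $k$ in dimension~$2k$. Evaluation at the Tate curve is a ring map $\tmf\to\K\qq$. The string orientation $\sigma\colon\MString\to\tmf$ is a ring map with the following property~\cite{AHS,AHR}. For a virtual string bundle $\zeta$ of rank zero, the $\sigma$-Thom class maps in $\K\qq$-cohomology to the Atiyah--Bott--Shapiro class multiplied by $\bigotimes_{n\ge1}\Lambda_{-q^n}(\zeta\otimes\C)$. This factor is the multiplicative class with characteristic series $W(x)$. Rationally, the $\sigma$-Thom class is the ordinary Thom class multiplied by the multiplicative class with characteristic series $S(z)/z$.

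\subsection{Katz's ring}\label{app:Katz}

Consider Weierstrass curves over $2$-complete rings with smooth or nodal fibers, equipped with an isomorphism between their formal group and $\widehat{\mathbb{G}}_m$. These are classified by a $2$-complete, torsion-free ring~$V$. We use three facts about it.
\begin{enumerate}
\item Evaluation at the Tate curve with its canonical trivialization is a map $V\to\Z_2\qq$ that is injective modulo~$2$. This is the $q$-expansion principle, a consequence of the irreducibility of the Igusa curves~\cite{Katz,KM}. In particular $V[1/2]\cap\Z_2\qq=V$.
\item We have $\K_1^\vee\tmf=0$ and $\K_0^\vee\tmf=V$, and the map to $\Z_2\qq$ induced by $\tmf\to\K\qq$ is the $q$-expansion~\cite{Hopkins,Laures2,Behrens}.
\item The group $\Z_2^\times$ acts on $V$ by rescaling the trivialization. The $2$-adic modular forms of weight $k$ in Serre's sense lie in $V[1/2]$, and $r\in\Z_2^\times$ acts on them by~$r^k$. They include the classical forms of weight~$k$, and for $k=2$ they include~$G_2$~\cite{Serre,Katz}.
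\end{enumerate}
By (1) and (3) we have $\cQ\subset V[1/2]$ and $\cD=\cQ\cap V$. It follows that for $r\in\Z_{(2)}^\times$, the operator $\langle r\rangle$ multiplying forms of weight $k$ by $r^k$ preserves~$\cD$.

\subsection{$K(1)$-local transfers}\label{app:transfer}

Let $f\colon Y\to Z$ be a map whose homotopy fibers are classifying spaces of finite groupoids. For local systems of $K(1)$-local spectra, the left and right pushforwards along $f$ are canonically equivalent~\cite{HL,CSY}. For a virtual bundle $\zeta$ on $Z$, this gives a transfer $\LK Z^\zeta\to\LK Y^{f^*\zeta}$. Transfers are compatible with pullback and composition, and for finite covers they are the usual ones.

For $B=B\Z/2$, the transfer of $B\to{\rm pt}$ is a class $[B]\in\pi_0\LK\Sigma^\infty_+B$. Its image in $\pi_0\LK S^0$ is denoted~$|B|$. In Morava E-theory of height $n$ one has $|B\Z/p|=p^{n-1}$~\cite{CSY}. In particular, $|B|$ maps to $1\in\pi_0\K$.

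\begin{thebibliography}{GMTW09}

\bibitem[AOS23]{AOS} T.~Amdeberhan, K.~Ono and A.~Singh, \emph{MacMahon's sums-of-divisors and allied $q$-series}, arXiv:2311.07496.

\bibitem[AHR10]{AHR} M.~Ando, M.~J.~Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

\bibitem[AHS01]{AHS} M.~Ando, M.~J.~Hopkins and N.~P.~Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001).

\bibitem[AR13]{AndrewsRose} G.~E.~Andrews and S.~C.~F.~Rose, \emph{MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms}, J. Reine Angew. Math. \textbf{676} (2013).

\bibitem[AS69]{AS} M.~F.~Atiyah and G.~B.~Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geometry \textbf{3} (1969).

\bibitem[Beh14]{Behrens} M.~Behrens, \emph{The construction of tmf}, in: Topological modular forms, Math. Surveys Monogr. \textbf{201}, Amer. Math. Soc., 2014.

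\bibitem[BE15]{BE1} D.~Berwick-Evans, \emph{Topological $q$-expansion and the supersymmetric sigma model}, arXiv:1510.06464.

\bibitem[BE16]{BE2} D.~Berwick-Evans, \emph{Supersymmetric field theories and the elliptic index theorem with complex coefficients}, arXiv:1610.00747.

\bibitem[BE23]{BE3} D.~Berwick-Evans, \emph{How do field theories detect the torsion in topological modular forms?}, arXiv:2303.09138.

\bibitem[Bou79]{Bousfield} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979).

\bibitem[BN09]{BN} U.~Bunke and N.~Naumann, \emph{Secondary invariants for string bordism and tmf}, arXiv:0912.4875.

\bibitem[CSY22]{CSY} S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. \textbf{228} (2022).

\bibitem[Cha19]{Chatham} H.~Chatham, \emph{Thom complexes and the spectrum tmf}, preprint, 2019.

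\bibitem[GMTW09]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009).

\bibitem[GRW14]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. \textbf{212} (2014).

\bibitem[Hop14]{Hopkins} M.~J.~Hopkins, \emph{$K(1)$-local $E_\infty$ ring spectra}, in: Topological modular forms, Math. Surveys Monogr. \textbf{201}, Amer. Math. Soc., 2014.

\bibitem[HL13]{HL} M.~J.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[KZ95]{KZ} M.~Kaneko and D.~Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

\bibitem[Kat75]{Katz} N.~M.~Katz, \emph{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975).

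\bibitem[KM85]{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, 1985.

\bibitem[Kne57]{Kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957).

\bibitem[Lau99]{Laures1} G.~Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999).

\bibitem[Lau04]{Laures2} G.~Laures, \emph{$K(1)$-local topological modular forms}, Invent. Math. \textbf{157} (2004).

\bibitem[Mah79]{Mahowald} M.~Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. \textbf{46} (1979).

\bibitem[Mat16]{Mathew} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[NS12]{NS} J.-L.~Nicolas and J.-P.~Serre, \emph{Formes modulaires modulo $2$: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012).

\bibitem[Rav92]{Ravenel} D.~C.~Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies \textbf{128}, 1992.

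\bibitem[RW80]{RW} D.~C.~Ravenel and W.~S.~Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980).

\bibitem[Ser73]{Serre} J.-P.~Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[Sna81]{Snaith} V.~Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981).

\bibitem[ST11]{ST} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. \textbf{83}, Amer. Math. Soc., 2011.

\end{thebibliography}

\end{document}
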